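\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec}
\usepackage[hidelinks]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hA}{\widehat{\mathbb{A}}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\sgmG}{\langle\mathcal{G}\rangle}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bF}{\boldsymbol{F}}
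\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of decidability for semigroup problems\\ in metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong proved that the \emph{Identity Problem}, the \emph{Group Problem} and the \emph{Inverse Problem} are decidable for finitely generated sub-semigroups of finitely generated metabelian groups. We give a short proof of this theorem. The main obstacle is a connectivity condition on subgraphs of a Cayley graph. We express it by an auxiliary flow, using linear inequalities with one large real parameter. What remains is to decide whether a module over a Laurent polynomial ring contains a vector with positive coefficients. For this we give a direct proof, by convolution with a truncated Gaussian, of the local-global principle of Einsiedler, Mouat and Tuncel.
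\end{abstract}

\section{Introduction}

\subsection{Decision problems for sub-semigroups}
Let $\mG=\{g_1,\ldots,g_K\}$ be a non-empty finite subset of a group $G$, and write $\sgmG$ for the semigroup it generates. Testing whether a given element lies in $\sgmG$ is often undecidable. Following Choffrut and Karhum\"aki~\cite{CK}, one therefore studies three more restricted questions.
\begin{enumerate}[nosep,label=(\roman*)]
\item \textit{(Identity Problem)} Is $1\in\sgmG$?
\item \textit{(Group Problem)} Is $\sgmG$ a group?
\item \textit{(Inverse Problem)} For a given $g\in\mG$, is $g^{-1}\in\sgmG$?
\end{enumerate}
Even these are undecidable for $4\times4$ integer matrices~\cite{BP}. They are decidable in finitely generated nilpotent groups (see~\cite{BCM}).

\subsection{The metabelian case}
A group $G$ is \emph{metabelian} if its derived subgroup $G'$ is abelian. In finitely generated metabelian groups, membership in subgroups is decidable~\cite{Rom}, but membership in finitely generated sub-semigroups is not~\cite{LSZ}. Dong settled the three problems above, first for $\Z\wr\Z$~\cite{DongZ} and then in general.

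\begin{thrm}[Dong~\cite{Dong}]\label{thm:main}
There is an algorithm that takes a finite metabelian presentation of a group $G$ and a finite subset $\mG\subseteq G$, and solves the Group Problem, the Identity Problem and the Inverse Problem for $\mG$.
\end{thrm}

The purpose of this paper is a simpler proof of Theorem~\ref{thm:main}. We quote four classical tools, all of which are also used in~\cite{Dong}: the computation of subgroup presentations in metabelian groups, Magnus's theorem, universal Gr\"obner bases and Tarski's theorem. Each is stated where it is needed.

\subsection{Related work}
Dong encodes a word by the polynomials recording which edges it traverses in a lattice. Such polynomials come from a word only if the edges form a connected graph. He replaces connectivity by a condition on the faces of the graph's convex hull, called face-accessibility~\cite[Section~4]{Dong}. He then extends the local-global principle of Einsiedler, Mouat and Tuncel~\cite{EMT} to accommodate this condition, using a positivity theorem of Handelman~\cite{Han}, and carries the condition through an induction on the number of variables~\cite[Sections~5 and~6]{Dong}. Bodart and Dong~\cite{BD} extended this work to virtually solvable matrix groups over the algebraic numbers. We know of no other approach to Theorem~\ref{thm:main}.

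We keep Dong's translation between words, Euler circuits and polynomials, as well as his idea of connecting a graph by taking a union of translates. The proof becomes shorter for three reasons.
\begin{enumerate}[noitemsep,wide,labelindent=0pt]
\item We express connectivity by \emph{linear} inequalities with a real parameter $C$. This adapts the single-commodity flow formulation of the travelling salesman problem due to Gavish and Graves~\cite{GG}. Face-accessibility and its convex geometry are no longer needed.
\item As a result, we need the local-global principle only without side conditions. In that form it is due to~\cite{EMT}, but we prove it in full. The gluing over a sphere in Lemma~\ref{lem:infinity} is taken from~\cite[Lemma~5.2]{EMT}. The remaining gluing steps and Handelman's theorem are replaced by one Gaussian convolution, in the spirit of P\'olya's argument~\cite{Pol}.
\item The decision procedure is a plain recursion on the number of variables. It follows the recursion of~\cite[Section~6]{EMT}, with Tarski's theorem used as in~\cite{DongLoop,Dong}, and we run it over $\Q(t)$ to handle the parameter. Allowing real exponents in the local-global principle removes the integrality constraints of~\cite[Section~6]{Dong}.
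\end{enumerate}

\section{Preliminaries}

\subsection{Words and semigroups}
Words over $\mG$ contain no inverse letters. The following standard observation lets us concentrate on the Group Problem.

\begin{lem}\label{lem:word}
If a word containing every letter of $\mG$ represents $1$, then $\sgmG$ is a group. The Identity Problem and the Inverse Problem reduce to the Group Problem for subsets of $\mG$.
\end{lem}
\begin{proof}
If $ugv=1$, then $g^{-1}$ is represented by the non-empty word $v(ugv)u$. This proves the first claim. Apply it to the set of letters occurring in a word that represents $1$. We find that $1\in\sgmG$ exactly when some non-empty subset of $\mG$ generates a group as a semigroup, and that $g^{-1}\in\sgmG$ exactly when some subset containing $g$ does.
\end{proof}

\subsection{Positive vectors and Laurent polynomials}
An element of a real group ring is \emph{positive} if it is non-zero and has no negative coefficient. A vector $\bff=(f_1,\ldots,f_d)$ over the group ring is \emph{positive} if every $f_i$ is. We write $\be_1,\ldots,\be_d$ for the standard basis.

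Let $\A=\R[X_1^{\pm},\ldots,X_n^{\pm}]$ be the group ring of $\Z^n$, with monomials $X^b$ for $b\in\Z^n$. A finite set $\mB\subseteq\A^d$ is \emph{feasible} if the $\A$-module it generates contains a positive vector.

For $v\in\R^n$ and a non-zero polynomial $f$, let $\deg_v f$ be the largest value of $v\cdot b$ over the exponents $b$ of $f$. Given also $\alpha\in\R^d$, the \emph{height} of a term $cX^b\be_i$ is $v\cdot b+\alpha_i$. The \emph{initial part} $\init_{v,\alpha}\bff$ is the sum of the highest terms of $\bff$, and $\init_{v,\alpha}\mB$ is the set of initial parts of the members of $\mB$. As in~\cite{Dong}, we call $\mB$ a \emph{super Gr\"obner basis} if, for all $v$ and $\alpha$, the initial part of every vector in the module generated by $\mB$ lies in the module generated by $\init_{v,\alpha}\mB$. Zero vectors are always discarded from generating sets.

\subsection{Presentations of metabelian groups}
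Let $F$ be the free group on $x_1,\ldots,x_K$. A \emph{finite metabelian presentation} on these generators is a list $r_1,\ldots,r_m\in F$. It presents $F/N$, where $N$ is the normal closure of the $r_j$ and the second derived subgroup $F''$. Every finitely generated metabelian group has one~\cite{Hall}.

\begin{thrm}[{\cite[Theorem~3.3]{BCR}, \cite[9.5.3]{LR}}]\label{thm:sub}
Given a finite metabelian presentation of a group and elements $g_1,\ldots,g_K$ of it, one can compute a finite metabelian presentation, on the generators $g_1,\ldots,g_K$, of the subgroup they generate.
\end{thrm}

From now on we may thus assume that $G=F/N$ and $g_i=x_iN$.

\subsection{Cayley graphs and flows}
We recall the description of words by flows (see~\cite{MRUV}). Let $Q=G/G'$, written multiplicatively. Write $\overline w$ for the image of $w\in F$ in $Q$, and put $a_i=\overline{x_i}$. The \emph{Cayley graph} has vertex set $Q$, and an edge $(q,i)$ from $q$ to $qa_i$ for each $q$ and $i$. Connectivity and distance in graphs will ignore directions.

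A vector $\bff\in\R[Q]^K$ assigns a weight to each edge $(q,i)$, namely the coefficient of $q$ in $f_i$. Let $\Gamma(\bff)$ be the finite graph formed by the edges of non-zero weight and their endpoints. Put
\[
\partial\bff=\sum_{i=1}^K(a_i-1)f_i .
\]
The coefficient of $q$ in $\partial\bff$ is the weight entering $q$ minus the weight leaving $q$.

A word $w\in F$ traces a path from $1$ to $\overline w$. Let $[w]\in\Z[Q]^K$ count, with signs, how often the path traverses each edge. Then
\[
[uw]=[u]+\overline u\,[w],\qquad \partial[w]=\overline w-1 .
\]
Let $R$ be the kernel of $F\to Q$. Magnus's theorem~\cite{Mag} says that the homomorphism $w\mapsto[w]$ on $R$ has kernel $R'$. (Indeed, $R$ is the fundamental group of the Cayley graph, and $[w]$ is the homology class of $w$.)

Let $\mR_\Z$ and $\mR$ be the modules generated by $[r_1],\ldots,[r_m]$ over $\Z[Q]$ and $\R[Q]$ respectively. The map $\partial$ vanishes on both.

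\begin{lem}\label{lem:magnus}
A word $w\in F$ represents $1$ in $G$ if and only if $[w]\in\mR_\Z$.
\end{lem}
\begin{proof}
Since $F/R$ and $R/N=G'$ are abelian, we have $F''\subseteq R'\subseteq N\subseteq R$. Since $[ur_ju^{-1}]=\overline u\,[r_j]$, the image of $N$ under $w\mapsto[w]$ is $\mR_\Z$. Conversely, if $[w]\in\mR_\Z$, then $\partial[w]=0$, so $w\in R$. Magnus's theorem now gives $w\in NR'=N$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

This section states three theorems and deduces Theorem~\ref{thm:main}. They are proved in Sections~\ref{sec:flow}, \ref{sec:locglob} and~\ref{sec:dec} respectively.

\subsection{From semigroups to positive vectors}
For $\bff\in\mR$, $\bphi\in\R[Q]^K$ and a real number $C$, define
\begin{align}
s&=f_1+\cdots+f_K+\partial\bphi,\label{eq:s}\\
\Lambda_C(\bff,\bphi)&=\bigl(s,\ \ \varphi_1-s,\ldots,\varphi_K-s,\ \ Cf_1-\varphi_1,\ldots,Cf_K-\varphi_K\bigr).\notag
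\end{align}
The map $\Lambda_C$ is $\R[Q]$-linear, so its image $\mN(C)$ is a submodule of $\R[Q]^{2K+1}$.

Positivity of $\Lambda_C(\bff,\bphi)$ has a simple meaning. Each edge of $\Gamma(\bff)$ deposits its weight at its starting vertex. The flow $\bphi$, subject to the capacities $C\bff$, carries these deposits to the sinks described by $s$. Edges with all $K$ labels leave every sink.

\begin{thrm}\label{thm:flow}
If $\sgmG$ is a group, then $\mN(C)$ contains a positive vector for all sufficiently large $C$. If $\mN(C)$ contains a positive vector for some $C>0$, then $\sgmG$ is a group.
\end{thrm}

\subsection{A local-global principle for positive vectors}
We use the following form of~\cite[Theorem~1.3]{EMT}.

\begin{thrm}\label{thm:locglob}
A super Gr\"obner basis $\mB\subseteq\A^d$ is feasible if and only if both conditions below hold.
\begin{description}[noitemsep]
\item[(LocR)] For each $y\in\Rpp^n$, some real linear combination of the vectors $\bg(y)$, $\bg\in\mB$, lies in $\Rpp^d$.
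\item[(LocInf)] For each non-zero $v\in\R^n$, there is $\alpha\in\R^d$ such that $\init_{v,\alpha}\mB$ is feasible.
\end{description}
\end{thrm}

\subsection{Decidability for a large parameter}
If the coefficients of $\mB$ lie in the field $\Q(t)$ and $C\in\R$ is transcendental, let $\mB(C)\subseteq\A^d$ be the result of substituting $C$ for $t$. We restrict to transcendental $C$ so that this substitution is a field embedding.

\begin{thrm}\label{thm:dec}
Let $\mB$ be a finite subset of $\Q(t)[X_1^{\pm},\ldots,X_n^{\pm}]^d$. The question whether $\mB(C)$ is feasible has the same answer for all sufficiently large transcendental $C$, and this answer can be computed from $\mB$.
\end{thrm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:word} and Theorem~\ref{thm:sub}, it suffices to solve the Group Problem when $G=F/N$ and $g_i=x_iN$. Take $n=K$ and $d=2K+1$, and let $\lambda_j\in\Z^K$ list the exponent sums of $r_j$. Then $Q\cong\Z^K/\sum_j\Z\lambda_j$, so the surjection $\A\to\R[Q]$, $X_i\mapsto a_i$, has kernel generated by the $X^{\lambda_j}-1$. It maps the positive elements onto the positive elements. Hence $\mN(C)$ contains a positive vector exactly when its preimage in $\A^d$ does.

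This preimage is generated by the vectors $(X^{\lambda_j}-1)\be_k$ together with lifts of the vectors $\Lambda_C([r_j],0)$ and $\Lambda_C(0,\be_i)$. These generators can be written down as $\mB(C)$, for a single set $\mB$ with coefficients in $\Z[t]$. By Theorem~\ref{thm:flow}, $\sgmG$ is a group if and only if $\mB(C)$ is feasible for all sufficiently large transcendental $C$. Theorem~\ref{thm:dec} decides this.
\end{proof}

\section{From flows to connectivity}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Suppose that $\sgmG$ is a group. For each $i$, choose a word over $\mG$ that begins with $g_i$ and represents $1$. Let $w$ be the concatenation of these $K$ words. Its path $1=q_0,q_1,\ldots,q_\ell=1$ traverses each of the edges $(1,i)$. Put $\bff=[w]$, which lies in $\mR$ by Lemma~\ref{lem:magnus}. Define $\bphi$ by letting the $k$-th step of the path add $\ell+k$ to the weight of the edge it uses. Then
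\[
s=\sum_{k=1}^{\ell}q_{k-1}+\sum_{k=1}^{\ell}(\ell+k)(q_k-q_{k-1})=2\ell\, q_\ell-\ell\, q_0=\ell\cdot1 .
\]
The coefficient of $1$ in each $\varphi_i$ exceeds $\ell$, and $\varphi_i\le2\ell f_i$ coefficientwise. So $\Lambda_C(\bff,\bphi)$ is positive for every $C>2\ell$.

Conversely, suppose that $\Lambda_C(\bff,\bphi)$ is positive and $C>0$. Then $s$, $\bphi$ and $\bff$ are positive, and the set $S=\supp s$ satisfies
\begin{equation}\label{eq:supp}
S\subseteq\supp\varphi_i\subseteq\supp f_i\qquad\text{for all }i.
\end{equation}

\emph{Every component of $\Gamma(\bff)$ meets $S$.} Sum the coefficients of~\eqref{eq:s} over the vertices of a component. By~\eqref{eq:supp}, each edge of $\Gamma(\bphi)$ has both or neither of its ends in the component, so $\partial\bphi$ contributes zero. The contribution of $f_1+\cdots+f_K$ is strictly positive. Hence $s$ does not vanish on the component.

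\emph{A union of translates of $\Gamma(\bff)$ is connected.} Let $Z$ be the closed ball about $1$ in the Cayley graph whose radius is the diameter of $S$. Put $\bff'=\sum_{z\in Z}z\bff\in\mR$, so that $\Gamma(\bff')$ is the union of the graphs $z\Gamma(\bff)$. Each ball $qZ$ with $q\in S$ is connected and contains $S$, so the set $ZS$ induces a connected subgraph of the Cayley graph. By~\eqref{eq:supp}, every edge starting in $ZS$ belongs to $\Gamma(\bff')$. Thus $ZS$ lies in one component of $\Gamma(\bff')$. Every component of every $z\Gamma(\bff)$ meets $ZS$, so $\Gamma(\bff')$ is connected.

\emph{The connected graph yields a word.} Write $\bff'=\sum_jh_j[r_j]$, and treat the non-zero coefficients of the $h_j$ as unknowns. Require the weights of this sum to be strictly positive on the edges of $\Gamma(\bff')$ and zero elsewhere. This is a finite homogeneous system of linear equations and strict inequalities over $\Z$. It has a real solution, hence a rational one, hence an integer one. We obtain a positive $\bff''\in\mR_\Z$ with $\Gamma(\bff'')$ connected.

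Read the weights of $\bff''$ as edge multiplicities. Since $\partial\bff''=0$, the resulting multigraph has a directed Euler circuit, starting at some vertex $q$. Its labels spell a word $w$ over $\mG$ that contains every letter and satisfies $[w]=q^{-1}\bff''\in\mR_\Z$. By Lemmas~\ref{lem:magnus} and~\ref{lem:word}, $\sgmG$ is a group.
\end{proof}

\section{Proof of the local-global principle}\label{sec:locglob}

Let $\mM$ be the $\A$-module generated by $\mB$.

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:locglob}]
Let $\bff\in\mM$ be positive. Evaluating it at $y$ gives (LocR). Given $v$, put $\alpha_i=-\deg_vf_i$. Then $\init_{v,\alpha}\bff$ is positive, and it lies in the module generated by $\init_{v,\alpha}\mB$ because $\mB$ is a super Gr\"obner basis.
\end{proof}

For $n=0$, condition (LocR) is feasibility itself, so assume $n\ge1$. Let $\hA\supseteq\A$ be the ring of finite sums $\sum c_bX^b$ with \emph{real} exponents $b\in\R^n$, and let $\hM$ be the $\hA$-module generated by $\mB$. Degrees and heights are defined as before. Call $\bff\in\hA^d$ \emph{$v$-positive} if each $f_i$ is non-zero and its terms of largest $v$-degree have positive coefficients. For fixed $\bff$ this is an open condition on $v$, invariant under positive scaling.

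\begin{lem}\label{lem:infinity}
If \emph{(LocInf)} holds, then some $\bff\in\hM$ is $v$-positive for all $v\ne0$.
\end{lem}
\begin{proof}
First fix a unit vector $v$. By (LocInf), there are $\alpha$ and a positive vector
\[
\bp=\sum_kc_kX^{z_k}\init_{v,\alpha}\bg_k,\qquad c_k\in\R,\quad z_k\in\Z^n,\quad \bg_k\in\mB .
\]
Let $H_k$ be the height of $X^{z_k}\init_{v,\alpha}\bg_k$. All terms of $\sum_kc_kX^{z_k-H_kv}\bg_k\in\hM$ have height at most zero. The part of height zero is the image of $\bp$ under the linear map that multiplies each term of height $H$ by $X^{-Hv}$. This image is positive, so we have found a $v$-positive vector in $\hM$.

Now let $v$ vary. By openness and the Lebesgue number lemma, there is $\varepsilon>0$ with the following property: for each unit vector $u$, some $\bff_u\in\hM$ is $v$-positive for all unit $v$ with $|v-u|<\varepsilon$. Choose a finite set $U$ of unit vectors such that every unit vector is within $\varepsilon/2$ of $U$. Let $D$ bound the norms of the exponents of the $\bff_u$, $u\in U$. Take $\rho>16D/(3\varepsilon^2)$ and put
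\[
\bff=\sum_{u\in U}X^{\rho u}\bff_u .
\]
Fix a unit vector $v$ and a coordinate, and recall that $v\cdot u=1-|v-u|^2/2$. In this coordinate, some summand has $v$-degree at least $\rho(1-\varepsilon^2/8)-D$. The summands with $|v-u|\ge\varepsilon$ have $v$-degree at most $\rho(1-\varepsilon^2/2)+D$, which is smaller. All other summands are $v$-positive, so their leading terms cannot cancel. Hence $\bff$ is $v$-positive.
\end{proof}

We now convolve $\bff$ with a wide Gaussian. Far from the origin the leading terms of $\bff$ dominate the result. Near the origin the convolution behaves like evaluation at a point of $\Rpp^n$, and we can correct its sign using (LocR).

\begin{proof}[Proof of the ``if'' part of Theorem~\ref{thm:locglob}]
Take $\bff$ from Lemma~\ref{lem:infinity}. If $X^{b'}$ has a negative coefficient in $f_i$, then the continuous function $v\mapsto\deg_vf_i-v\cdot b'$ is strictly positive on the unit sphere. By compactness there is $\eta>0$ with the following property. For each $i$ and each $\xi\ne0$, some $X^b$ has a positive coefficient in $f_i$ and satisfies
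\begin{equation}\label{eq:gap}
\xi\cdot(b-b')\ge\eta|\xi|\qquad\text{whenever $X^{b'}$ has a negative coefficient in $f_i$.}
\end{equation}
Let $D\ge1$ bound the norms of all exponents in $\bff$ and $\mB$. Let $\kappa\ge1$ be the sum of the absolute values of the non-zero coefficients of $\bff$, divided by the least of these absolute values. Choose $L$ with
\[
\eta L-D^2/2>\log\kappa .
\]

\emph{The correction.} Write $e^\xi=(e^{\xi_1},\ldots,e^{\xi_n})$, so that $X^b$ takes the value $e^{\xi\cdot b}$ at $e^\xi$. We claim that there are continuous functions $c_{\bg}\colon\R^n\to\R$, vanishing for $|\xi|\ge L+1$, such that
\begin{equation}\label{eq:corr}
\bff(e^\xi)+\sum_{\bg\in\mB}c_{\bg}(\xi)\,\bg(e^\xi)\in\Rpp^d\qquad\text{for all }\xi\in\R^n .
\end{equation}
On the set $|\xi|>L$, the constants $c_{\bg}=0$ work, by~\eqref{eq:gap} and $e^{\eta L}>\kappa$. At any other point, (LocR) provides constants that work after multiplication by a large number. They continue to work on an open ball of radius at most $1$ about that point. Condition~\eqref{eq:corr} is convex in the $c_{\bg}$, so a partition of unity combines finitely many of these choices and proves the claim.

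\emph{The convolution.} The ring $\hA$ acts on functions $h\colon\R^n\to\R$ by $(X^b*h)(u)=h(u-b)$. For $0<\delta\le1/D$, define
\[
\gamma(u)=\begin{cases}e^{-\delta|u|^2/2}&\text{if }|\delta u|\le L+3,\\0&\text{otherwise,}\end{cases}
\qquad \gamma_{\bg}(u)=c_{\bg}(\delta u)\gamma(u),
\qquad \bF=\bff*\gamma+\sum_{\bg\in\mB}\bg*\gamma_{\bg}.
\]
We show that for small $\delta$ all coordinates of $\bF\colon\R^n\to\R^d$ are non-negative everywhere. Let $u\in\R^n$ and put $\xi=\delta u$.

Suppose first that $|\xi|\ge L+2$. For $|b|\le D$ we have $|\delta(u-b)|\ge L+1$, so $\bF(u)=(\bff*\gamma)(u)$. Fix $i$, and take $b$ and $b'$ as in~\eqref{eq:gap}. Then
\[
\tfrac{\delta}{2}\bigl(|u-b'|^2-|u-b|^2\bigr)=\xi\cdot(b-b')+\tfrac{\delta}{2}\bigl(|b'|^2-|b|^2\bigr)\ge\eta L-D^2/2>\log\kappa .
\]
In particular $u-b$ is closer to the origin than $u-b'$. So $\gamma(u-b)\ge\kappa\,\gamma(u-b')$ holds in spite of the truncation. By the choice of $\kappa$, the term with exponent $b$ contributes at least as much as all negative terms together, and $F_i(u)\ge0$.

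Suppose next that $|\xi|\le L+2$. For $|b|\le D$ the point $u-b$ is unaffected by the truncation, and
\[
\frac{\gamma(u-b)}{\gamma(u)}=e^{\xi\cdot b-\delta|b|^2/2},\qquad
\frac{\gamma_{\bg}(u-b)}{\gamma(u)}=c_{\bg}(\xi-\delta b)\,e^{\xi\cdot b-\delta|b|^2/2}.
\]
Hence, as $\delta\to0$, the quotient $\bF(\xi/\delta)/\gamma(\xi/\delta)$ tends to the vector in~\eqref{eq:corr}, uniformly on the compact ball $|\xi|\le L+2$. Fix $\delta$ so small that the quotient lies in $\Rpp^d$ throughout this ball. Then $\bF$ is non-negative everywhere, and $\bF(0)\in\Rpp^d$.

\emph{Return to integer exponents.} Write $\bff=\sum_{\bg}p_{\bg}\,\bg$ with $p_{\bg}\in\hA$. Then $\bF=\sum_{\bg}\bg*h_{\bg}$, where $h_{\bg}=p_{\bg}*\gamma+\gamma_{\bg}$ has bounded support. Each $\bg$ has integer exponents, so
\[
\sum_{u\in\Z^n}\bF(u)X^u=\sum_{\bg\in\mB}\Bigl(\sum_{z\in\Z^n}h_{\bg}(z)X^z\Bigr)\bg .
\]
The left side is a positive vector, and the right side belongs to $\mM$.
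\end{proof}

\section{Deciding the local conditions}\label{sec:dec}

\subsection{Computing a super Gr\"obner basis}
We use the following standard facts (see~\cite{MR} and~\cite[Chapters~1 and~3]{Stu}). A homogeneous ideal $I$ in a polynomial ring over a computable field has finitely many reduced Gr\"obner bases. Their union $\mathcal U$, the \emph{universal Gr\"obner basis}, is computable from generators of $I$ and is unchanged by extension of the field. Its members are homogeneous for every assignment of degrees to the variables that makes $I$ homogeneous. For any non-negative real weights on the variables, the highest-weight part of each element of $I$ lies in the ideal generated by the highest-weight parts of the members of $\mathcal U$.

The next lemma transfers these facts to modules; compare~\cite[Lemma~2.1]{EMT}.

\begin{lem}\label{lem:grob}
Given $\mB$ as in Theorem~\ref{thm:dec}, one can compute a finite set $\mB'$ with coefficients in $\Q(t)$ such that, for every transcendental $C$, the set $\mB'(C)$ is a super Gr\"obner basis generating the same module as $\mB(C)$.
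\end{lem}
\begin{proof}
Multiply the members of $\mB$ by monomials to remove negative exponents. Replace each $\be_i$ by a new variable $T_i$, and homogenize using a new variable $X_0$. The resulting polynomials generate an ideal $I$ of $\Q(t)[X_0,\ldots,X_n,T_1,\ldots,T_d]$. It is homogeneous in the $X$'s and in the $T$'s separately, and its part of $T$-degree zero is trivial. So its part $I_1$ of $T$-degree one is generated, over the polynomials in the $X$'s, by $\mathcal U\cap I_1$. Obtain $\mB'$ from $\mathcal U\cap I_1$ by setting $X_0=1$ and $T_i=\be_i$. It generates the same module as $\mB$.

Extend the field to $\R$ by $t\mapsto C$. Up to a monomial factor, any $\bff$ in the module generated by $\mB(C)$ is obtained in the same way from a homogeneous $\widetilde f\in I_1$. Give the variables the weights $(0,v,\alpha)$, increased by a common constant so that all are non-negative. The constant does not affect highest-weight parts of homogeneous polynomials. Express the highest-weight part of $\widetilde f$ through those of $\mathcal U$, keep the part of $T$-degree one, and set $X_0=1$ and $T_i=\be_i$. This expresses $\init_{v,\alpha}\bff$ through $\init_{v,\alpha}\mB'(C)$.
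\end{proof}

\subsection{Induction on the number of variables}
Tarski's theorem~\cite{Tar} effectively converts any first-order formula over the ordered field $\R$, with rational coefficients, into an equivalent formula without quantifiers. In particular, it decides sentences.

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
To \emph{settle} a statement about $C$ will mean to show that its truth value is constant for all sufficiently large transcendental $C$, and to compute that value. We argue by induction on $n$. Replace $\mB$ by the set $\mB'$ of Lemma~\ref{lem:grob}. By Theorem~\ref{thm:locglob}, it suffices to settle (LocR) and (LocInf) for $\mB(C)$.

After clearing denominators, (LocR) is a first-order formula with the single free variable $C$. Tarski's theorem turns it into a Boolean combination of sign conditions on polynomials in $C$, and their leading coefficients settle it. For $n=0$ we are done, since (LocInf) is then vacuous.

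Let $n\ge1$. Substituting a transcendental $C$ annihilates no term, so it commutes with taking initial parts. Partition the pairs $(v,\alpha)$ with $v\ne0$ into finitely many \emph{cells}, according to which terms of each $\bg\in\mB$ are highest. A cell is defined by $v\ne0$ together with homogeneous linear equations and strict inequalities over $\Z$. We can therefore list the non-empty cells and find a rational point in each. The set $\init_{v,\alpha}\mB$ is constant on each cell, and we settle the feasibility of $\init_{v,\alpha}\mB(C)$ as follows.

Take a rational point $(v,\alpha)$ of the cell, scaled so that $v$ is a primitive integer vector. Change the basis of $\Z^n$ so that $v\cdot b$ becomes the last coordinate of $b$. This permutes the monomials and does not affect feasibility. If $H_{\bg}$ is the greatest height in $\bg$, the $i$-th coordinate of $\init_{v,\alpha}\bg$ now has the form
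\[
X_n^{H_{\bg}-\alpha_i}\,\overline g_i,\qquad \overline g_i\in\Q(t)[X_1^{\pm},\ldots,X_{n-1}^{\pm}].
\]
When $\overline g_i\ne0$, the exponent $H_{\bg}-\alpha_i$ is an integer, so it equals $\lfloor H_{\bg}\rfloor-\lfloor\alpha_i\rfloor$. Feasibility is unchanged when one generator, or one coordinate of all generators, is multiplied by a monomial. We may thus replace each $\init_{v,\alpha}\bg$ by $(\overline g_1,\ldots,\overline g_d)$. We may then remove $X_n$ from the ring, because setting $X_n=1$ preserves positivity. The induction hypothesis settles the resulting problem. Call the cell \emph{good} if the answer is yes.

There are finitely many cells. So for all sufficiently large transcendental $C$, condition (LocInf) is equivalent to the sentence ``for every $v\ne0$ there is $\alpha$ such that $(v,\alpha)$ lies in a good cell''. This sentence does not involve $C$, and Tarski's theorem decides it.
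\end{proof}

\end{document}
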